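\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\def\qed{\hfill ~\vrule height6pt width6pt depth0pt}
\newcommand{\g}{\mathfrak g}
\newcommand{\frkk}{\mathfrak k}
\newcommand{\frkr}{\mathfrak r}
\newcommand{\dM}{\mathrm{d}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\add}{\mathfrak{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Strict Lie 2-bialgebras via the symmetries of the double}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of
Bai, Sheng and Zhu that strict Lie 2-bialgebras, standard matched pairs and
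standard Manin triples are equivalent. It rests on the symmetries of two
multilinear forms on the double. We deduce the characterization of
coboundary strict Lie 2-bialgebras in the same way, without assuming
Drinfeld's criterion.
\end{abstract}

\section{Introduction}

In this paper, we reprove the main results of Bai, Sheng and Zhu \cite{BSZ}
on strict Lie 2-bialgebras, using only linear algebra and the definition of
a Lie algebra.

A Lie bialgebra \cite{D} can be described by a cocycle, by a matched pair
\cite{Majid}, or by a Manin triple. Replacing Lie algebras by the strict Lie
2-algebras of \cite{BC} leads to strict Lie 2-bialgebras \cite{BSZ,CSX},
which integrate to Poisson 2-groups \cite{CSX2}. The central structure
theorem \cite[Theorem 3.8 and Corollary 3.9]{BSZ} says that the three
descriptions remain equivalent. Its companion \cite[Theorem 3.16]{BSZ}
treats the coboundary case and is the source of the 2-graded classical
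Yang-Baxter equations.

The proof in \cite{BSZ} compares four cocycle equations with the axioms of
the dual Lie 2-algebra and six matched pair equations, and leaves the
comparison to the reader. Manin triples are reached through a theorem on
direct sums, proved with the graded big bracket. The coboundary case is
reduced to Drinfeld's criterion, which is quoted. The closest other work is
that of Chen, Sti\'enon and Xu \cite{CSX}. They also start from the big
bracket, and pass through crossed modules to matched pairs of ordinary Lie
algebras. Chen and Girelli \cite{CG} recover the matched pair equations from
2-gauge transformations. For Manin triples in the homotopy and shifted
settings, see \cite{Kr,NP,Pi}.

Our simplification is to avoid checking the component equations. A strict
Lie 2-algebra is an ordinary Lie algebra with a differential, and on the
double $\g\oplus\g^*$ each of these two structures is controlled by one
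form. The Jacobi identity is the vanishing of a skew-symmetric 4-linear
form, and a single component of this form contains all six matched pair
equations (Lemma \ref{lem:jacobi}). The two axioms for the differential are
both the vanishing of one trilinear form. Two of its three arguments must
lie in the same summand, so the mixed axioms hold automatically (Lemma
\ref{lem:diff}). The main theorem then follows in a few lines (Theorem
\ref{thm:main}), with no big bracket and no Koszul signs. In the coboundary
case, the $r$-matrix gives an equivariant projection of the double onto
$\g$, whose curvature is the Yang-Baxter tensor. The skew-symmetry of the
same 4-linear form then replaces the usual expansion of the co-Jacobi
identity (Lemma \ref{lem:cybe}). The resulting criterion (Theorem
\ref{thm:cob}) also shows exactly how much of the condition
$\dM^\otimes r=0$ of \cite{BSZ} is necessary.

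Several ingredients are classical. The skew-symmetry of the 4-linear form
underlies Drinfeld's double \cite{D} and its treatment by the big bracket
\cite{KS}. The operator form of the Yang-Baxter equation goes back to
\cite{STS}, and the projection of the double defined by an $r$-matrix is
familiar in the quasitriangular case (see, e.g., \cite{HY}). Semidirect
product Lie algebras are already used in \cite{BSZ,CSX}. What we add is the
argument for the differential, and the arrangement of these ingredients
into a complete proof of both theorems.

\vspace{2mm}
\noindent{\bf Notations:} Vector spaces are finite dimensional over a field
of characteristic different from $2$. We write $x,y$ for elements of $\g_0$
and $h,k$ for elements of $\g_{-1}$, and use the same letters with a star
for elements of their duals. Furthermore, $a,b\in\g=\g_0\oplus\g_{-1}$ and
$\xi,\eta,\zeta\in\g^*$. The adjoint action on tensor powers of $\g$ is
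written $a\cdot t$, and $\sigma$ is the flip of $\g\otimes\g$. Neither
involves signs. Differentials are extended by zero to degree $0$.

\section{Strict Lie 2-algebras and their doubles}

\subsection{Matched pairs and cocycles}

We recall the definitions of \cite[Sections 2.1, 2.4 and 3.1]{BSZ}, without
splitting them into homogeneous components.

\begin{defi}
A {\bf strict Lie $2$-algebra} is an ordinary Lie algebra
$\g=\g_0\oplus\g_{-1}$ with $[\g_i,\g_j]\subset\g_{i+j}$, where $\g_{-2}=0$,
together with a linear map $\dM:\g_{-1}\to\g_0$ such that
\begin{equation}\label{eq:d}
\dM[x,h]=[x,\dM h],\qquad [\dM h,k]=[h,\dM k].
\end{equation}
A {\bf strict representation} of $\g$ on a complex $\partial:V_{-1}\to V_0$
is a Lie algebra representation $\mu$ on $V_0\oplus V_{-1}$ with
$\mu(\g_i)V_j\subset V_{i+j}$ and
\begin{equation}\label{eq:rep}
\mu(x)\partial=\partial\mu(x),\qquad
\mu(\dM h)=\partial\mu(h)+\mu(h)\partial.
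\end{equation}
\end{defi}

The dual complex $\g^*$ has $\g_{-1}^*$ in degree $0$, $\g_0^*$ in degree
$-1$, and the transpose $\dM^*$ as differential. The adjoint representation
is strict by \eqref{eq:d}. Transposing \eqref{eq:rep}, we see that the
coadjoint representation on $\g^*$ is strict too.

By a {\bf cochain} we mean a linear map
$\delta=(\delta_0,\delta_1):\g\to\g\otimes\g$ with
\[
\delta(\g_0)\subset\g_0\otimes\g_{-1}\oplus\g_{-1}\otimes\g_0,\qquad
\delta(\g_{-1})\subset\g_{-1}\otimes\g_{-1}.
\]
Cochains correspond bijectively to degree-preserving bilinear brackets on
$\g^*$, via
\begin{equation}\label{eq:dual}
\la[\xi,\eta],a\ra=\la\xi\otimes\eta,\delta(a)\ra.
\end{equation}
Put $\dM^\otimes=\dM\otimes1+1\otimes\dM$ on $\g_{-1}\otimes\g_{-1}$, and
$\dM^\otimes=\dM\otimes1-1\otimes\dM$ on
$\g_0\otimes\g_{-1}\oplus\g_{-1}\otimes\g_0$. Then
$\dM^\otimes\dM^\otimes=0$.

\begin{defi}
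A cochain $\delta$ is a {\bf $2$-cocycle} if
\begin{gather}
\dM^\otimes\delta(x)=0,\qquad \delta(\dM h)=\dM^\otimes\delta(h),
\label{eq:c1}\\
\delta([a,b])=a\cdot\delta(b)-b\cdot\delta(a).\label{eq:c2}
\end{gather}
If, in addition, \eqref{eq:dual} is a Lie bracket, then $(\g;\delta)$ is a
{\bf strict Lie $2$-bialgebra}.
\end{defi}

We denote both coadjoint operations, $\ad^*$ of $\g$ on $\g^*$ and $\add^*$
of $\g^*$ on $\g$, by a dot:
\[
\la a\cdot\xi,b\ra=-\la\xi,[a,b]\ra,\qquad
\la\xi\cdot a,\eta\ra=-\la a,[\xi,\eta]\ra.
\]

\begin{defi}
Let $\g$ and $\g^*$ be strict Lie $2$-algebras with differentials $\dM$ and
$\dM^*$. Then $(\g,\g^*;\ad^*,\add^*)$ is a {\bf (standard) matched pair} if
\begin{align}
\xi\cdot[a,b]&=[a,\xi\cdot b]+[\xi\cdot a,b]
 +(b\cdot\xi)\cdot a-(a\cdot\xi)\cdot b,\label{eq:m1}\\
a\cdot[\xi,\eta]&=[\xi,a\cdot\eta]+[a\cdot\xi,\eta]
 +(\eta\cdot a)\cdot\xi-(\xi\cdot a)\cdot\eta.\label{eq:m2}
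\end{align}
\end{defi}

Each of these equations is skew-symmetric in two of its arguments, and is
trivial when at least two arguments have degree $-1$. So each has three
homogeneous components, and these are the six equations listed in
\cite[Theorem 3.2]{BSZ}.

We also regard $t\in\g\otimes\g$ as a map $\g^*\to\g$, by
$\la t\xi,\eta\ra=\la t,\xi\otimes\eta\ra$. The definitions then give
\begin{equation}\label{eq:maps}
\delta(a)\xi=-\xi\cdot a,\qquad (a\cdot t)\xi=[a,t\xi]-t(a\cdot\xi).
\end{equation}

\subsection{Two forms on the double}

In this subsection, $\g$ is a strict Lie 2-algebra and $\delta$ is a
skew-symmetric cochain. We do not assume the Jacobi identity on $\g^*$.

The {\bf double} is the complex $\frkk=\g\oplus\g^*$, with
$\frkk_0=\g_0\oplus\g_{-1}^*$, $\frkk_{-1}=\g_{-1}\oplus\g_0^*$ and
differential $D=\dM+\dM^*$. We call $\g$ and $\g^*$ its {\bf halves}. The
standard bracket extends the brackets of the halves by
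\[
[a,\xi]=-[\xi,a]=a\cdot\xi-\xi\cdot a,
\]
and it preserves degrees. The standard bilinear form
$S(a+\xi,b+\eta)=\la a,\eta\ra+\la\xi,b\ra$ pairs $\frkk_0$ perfectly with
$\frkk_{-1}$, and $S(Du,v)=S(u,Dv)$. Each half is its own orthogonal
complement. Moreover,
\begin{equation}\label{eq:inv}
S([u,v],w)\ \mbox{ is totally skew-symmetric in }u,v,w\in\frkk.
\end{equation}
Indeed, this form is skew-symmetric in $u,v$ and vanishes on each half. It
takes the same value $\la[a,b],\xi\ra$ on the three cyclic permutations of
$(a,b,\xi)$, and likewise with the halves exchanged. When $\frkk$ is a
strict Lie 2-algebra, $(\frkk;\g,\g^*)$ is called a {\bf standard Manin
triple}.

\vspace{2mm}
\noindent$\bullet$ The Jacobi identity:

Put $J(u,v,w)=[[u,v],w]+[[v,w],u]+[[w,u],v]$ for $u,v,w\in\frkk$.

\begin{lem}\label{lem:jacobi}
\begin{itemize}
\item[\rm(i)] The form $S(J(u,v,w),z)$ is totally skew-symmetric.
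\item[\rm(ii)] $J(a,b,\xi)$ lies in $\g$ and is the right-hand side of
\eqref{eq:m1} minus the left-hand side. Moreover,
\begin{equation}\label{eq:J}
J(a,b,\xi)=\big(\delta([a,b])-a\cdot\delta(b)+b\cdot\delta(a)\big)\xi.
\end{equation}
\end{itemize}
\end{lem}

\pf (i) The form is skew-symmetric in $u,v,w$. By \eqref{eq:inv}, it equals
\[
S([u,v],[w,z])+S([v,w],[u,z])+S([w,u],[v,z]).
\]
Exchanging $w$ and $z$ negates the first term, and turns each of the other
two into the negative of the other.

(ii) The $\g^*$-component of $J(a,b,\xi)$ is
$[a,b]\cdot\xi-a\cdot(b\cdot\xi)+b\cdot(a\cdot\xi)$, which is zero because
$\g$ is a Lie algebra. The $\g$-component is
\[
-\xi\cdot[a,b]+\big([a,\xi\cdot b]-(a\cdot\xi)\cdot b\big)
-\big([b,\xi\cdot a]-(b\cdot\xi)\cdot a\big).
\]
This is the difference of the two sides of \eqref{eq:m1}. By
\eqref{eq:maps}, its three summands are those of \eqref{eq:J}. \qed

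\vspace{2mm}
\noindent$\bullet$ The differential:

\begin{lem}\label{lem:diff}
The following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $\delta$ satisfies \eqref{eq:c1};
\item[\rm(ii)] $\dM^*$ satisfies \eqref{eq:d} on $\g^*$;
\item[\rm(iii)] $D$ satisfies \eqref{eq:d} on $\frkk$.
\end{itemize}
\end{lem}

\pf Conditions (i) and (ii) are transposes of each other:
\begin{align*}
\la\dM^\otimes\delta(x),x^*\otimes y^*\ra
 &=\la x,[\dM^*x^*,y^*]-[x^*,\dM^*y^*]\ra,\\
\la\delta(\dM h)-\dM^\otimes\delta(h),k^*\otimes x^*\ra
 &=\la h,\dM^*[k^*,x^*]-[k^*,\dM^*x^*]\ra.
\end{align*}
The tensor in the second line is skew-symmetric, so pairing it with
$x^*\otimes k^*$ gives nothing new.

Clearly (iii) implies (ii). Conversely, assume (ii). For $u\in\frkk_0$ and
$p,q\in\frkk_{-1}$, put
\[
T(u,p,q)=S([u,p],Dq)+S([u,q],Dp).
\]
By \eqref{eq:inv} and the symmetry of $D$, we have
\[
T(u,p,q)=S(D[u,p]-[u,Dp],q)=S(D[u,q]-[u,Dq],p)=S([p,Dq]-[Dp,q],u).
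\]
Thus, both identities in (iii) amount to $T=0$. We may take each of $u,p,q$
in one of the halves. Then two of them lie in the same half. Since
\eqref{eq:d} holds in that half, one of the three expressions for $T$
vanishes. \qed

\section{Strict Lie 2-bialgebras}

\subsection{Manin triples and matched pairs}

We can now prove the main theorem. The equivalence of (i) and (ii) is
\cite[Theorem 3.8]{BSZ}.

\begin{thm}\label{thm:main}
Let $\g$ be a strict Lie $2$-algebra, and let $\delta=(\delta_0,\delta_1)$
be a cochain for which \eqref{eq:dual} is a Lie bracket on
$\g_{-1}^*\oplus\g_0^*$. Then the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $\delta$ is a $2$-cocycle, i.e., $(\g;\delta)$ is a strict Lie
$2$-bialgebra;
\item[\rm(ii)] $\g^*$ is a strict Lie $2$-algebra and
$(\g,\g^*;\ad^*,\add^*)$ is a matched pair;
\item[\rm(iii)] $(\frkk;\g,\g^*)$ is a standard Manin triple.
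\end{itemize}
\end{thm}

\pf Each condition includes one of the equivalent conditions of Lemma
\ref{lem:diff}, so we may assume all of the latter. What remains of (i) is
\eqref{eq:c2}, what remains of (ii) is \eqref{eq:m1} and \eqref{eq:m2}, and
what remains of (iii) is $J=0$.

We apply Lemma \ref{lem:jacobi}(ii) to $\g$, and then with the halves
exchanged, which is allowed because $\g^*$ is a strict Lie 2-algebra. This
gives
\begin{align*}
\eqref{eq:c2}\iff\eqref{eq:m1}&\iff J(\g,\g,\g^*)=0
 \iff S(J(\g,\g,\g^*),\g^*)=0,\\
\eqref{eq:m2}&\iff J(\g^*,\g^*,\g)=0
 \iff S(J(\g^*,\g^*,\g),\g)=0.
\end{align*}
By Lemma \ref{lem:jacobi}(i), the two conditions on the right are the same.
Since $J$ vanishes on each half, they are also equivalent to $J=0$. \qed

\vspace{2mm}
Since cochains correspond bijectively to degree-preserving brackets on
$\g^*$, we obtain \cite[Corollary 3.9]{BSZ}.

\begin{cor}
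Formula \eqref{eq:dual} and the standard bracket give bijections between
strict Lie $2$-bialgebras, standard matched pairs and standard Manin
triples.
\end{cor}

\begin{rmk}{\rm
On homogeneous elements, $S(J(u,v,w),z)$ vanishes unless exactly one
argument has degree $-1$, and we can move that argument to the last place.
Hence $J=0$ if and only if $\frkk_0=\g_0\oplus\g_{-1}^*$ is a Lie algebra.
This explains the reduction to matched pairs of ordinary Lie algebras found
in \cite[Theorem 3.12]{CSX}.}
\end{rmk}

\subsection{The coboundary case}

As in \cite{BSZ}, take $r\in\g_0\otimes\g_{-1}\oplus\g_{-1}\otimes\g_0$ and
$\frkr\in\g_{-1}\otimes\g_{-1}$, and consider the cochain
\begin{equation}\label{eq:cob}
\delta(a)=a\cdot R,\qquad R=r-\dM^\otimes\frkr.
\end{equation}
It satisfies \eqref{eq:c2}, because $\g\otimes\g$ is a $\g$-module. For
$R=\sum_ia_i\otimes b_i$, the Yang-Baxter tensor
$C(R)=[R_{12},R_{13}]+[R_{12},R_{23}]+[R_{13},R_{23}]$ is
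\[
C(R)=\sum_{i,j}\big([a_i,a_j]\otimes b_i\otimes b_j
+a_i\otimes[b_i,a_j]\otimes b_j+a_i\otimes a_j\otimes[b_i,b_j]\big).
\]
The first two terms add up to $-\sum_j\delta(a_j)\otimes b_j$. Therefore,
\begin{equation}\label{eq:C}
\la C(R),\xi\otimes\eta\otimes\zeta\ra=\la[R\xi,R\eta]-R[\xi,\eta],\zeta\ra.
\end{equation}
The next identity is the one behind Drinfeld's criterion \cite{D}. We derive
it from Lemma \ref{lem:jacobi}.

\begin{lem}\label{lem:cybe}
If the cochain \eqref{eq:cob} is skew-symmetric, then
\[
\la J(\xi,\eta,\zeta),a\ra=-\la a\cdot C(R),\xi\otimes\eta\otimes\zeta\ra.
\]
\end{lem}

\pf Define a projection $\pi:\frkk\to\g$ and its curvature $F$ by
\[
\pi(b+\xi)=b+R\xi,\qquad F(u,v)=[\pi u,\pi v]-\pi[u,v].
\]
By \eqref{eq:maps}, $\pi[a,\xi]=R(a\cdot\xi)+(a\cdot R)\xi=[a,R\xi]$. Thus,
$\pi[a,u]=[a,\pi u]$ for all $u\in\frkk$, i.e., $F$ vanishes when one
argument lies in $\g$. Now apply $\pi$ to
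\[
J(a,\xi,\eta)=[[a,\xi],\eta]+[\xi,[a,\eta]]-[a,[\xi,\eta]],
\]
and substitute $\pi[u,v]=[\pi u,\pi v]-F(u,v)$. The terms without $F$ cancel
by the Jacobi identity in $\g$, and we are left with
\[
\pi J(a,\xi,\eta)=[a,F(\xi,\eta)]-F(a\cdot\xi,\eta)-F(\xi,a\cdot\eta).
\]
By \eqref{eq:C}, the right-hand side paired with $\zeta$ is
$\la a\cdot C(R),\xi\otimes\eta\otimes\zeta\ra$.

On the other hand, Lemma \ref{lem:jacobi} and \eqref{eq:c2} give
$S(J(a,\xi,\eta),b)=S(J(a,b,\xi),\eta)=0$ for all $b\in\g$. So
$J(a,\xi,\eta)$ lies in $\g$ and is fixed by $\pi$. Hence, by Lemma
\ref{lem:jacobi}(i),
\[
\la a\cdot C(R),\xi\otimes\eta\otimes\zeta\ra=S(J(a,\xi,\eta),\zeta)
=-S(J(\xi,\eta,\zeta),a),
\]
as claimed. \qed

\begin{thm}\label{thm:cob}
Let $\g$ be a strict Lie $2$-algebra, and let $\delta$ be given by
\eqref{eq:cob}. Then $(\g;\delta)$ is a strict Lie $2$-bialgebra if and only
if, for all $a\in\g$,
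\begin{itemize}
\item[\rm(a)] $a\cdot(R+\sigma(R))=0$;
\item[\rm(b)] $a\cdot C(R)=0$;
\item[\rm(c$'$)] $a\cdot\dM^\otimes r=0$.
\end{itemize}
In particular, when $\dM^\otimes r=0$, conditions {\rm(a)} and {\rm(b)} are
necessary and sufficient.
\end{thm}

\pf Condition (a) says that $\delta$ is skew-symmetric. Given (a), condition
(b) is the Jacobi identity on $\g^*$, by Lemma \ref{lem:cybe}. Since
\eqref{eq:c2} holds, it remains to show that \eqref{eq:c1} is equivalent to
(c$'$). We claim that
\begin{equation}\label{eq:N}
\dM^\otimes\delta(x)=x\cdot\dM^\otimes R,\qquad
\delta(\dM h)-\dM^\otimes\delta(h)
=(\ad_h\otimes1-1\otimes\ad_h)\,\dM^\otimes R.
\end{equation}
The first identity holds because $\ad_x$ commutes with $\dM$. The second is
linear in $R$. For $R=y\otimes k$ and $R=k\otimes y$ respectively, its
left-hand side is, by \eqref{eq:d},
\begin{align*}
[\dM h,y]\otimes k+y\otimes[\dM h,k]-\dM[h,y]\otimes k-[h,y]\otimes\dM k
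 &=y\otimes[h,\dM k]-[h,y]\otimes\dM k,\\
[\dM h,k]\otimes y+k\otimes[\dM h,y]-\dM k\otimes[h,y]-k\otimes\dM[h,y]
 &=[h,\dM k]\otimes y-\dM k\otimes[h,y].
\end{align*}
In these two cases $\dM^\otimes R$ is $-y\otimes\dM k$ and $\dM k\otimes y$,
so \eqref{eq:N} follows.

Finally, $\dM^\otimes R=\dM^\otimes r\in\g_0\otimes\g_0$. Its images under
$\ad_h\otimes1$ and $1\otimes\ad_h$ lie in different summands of
$\g\otimes\g$. Thus their difference vanishes if and only if their sum
$h\cdot\dM^\otimes r$ does. \qed

\begin{rmk}{\rm
In \cite[Theorem 3.16]{BSZ}, the third condition reads $\dM^\otimes r=0$.
This equation is imposed there earlier, as part of the requirement that
$\delta$ be the coboundary of the $1$-cochain determined by $r$ and $\frkr$.
Under that requirement, their theorem is the last sentence of Theorem
\ref{thm:cob}.

If $\g_0$ acts faithfully on $\g_{-1}$, then (c$'$) is equivalent to
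$\dM^\otimes r=0$. Indeed, write $\dM^\otimes r=\sum_ix_i\otimes y_i$ with
the $y_i$ linearly independent. Then (c$'$) gives $[h,x_i]=0$ for all $h$,
so $x_i=0$. In general, the bialgebra axioms alone force only (c$'$), as the
following example shows.}
\end{rmk}

\begin{ex}{\rm
Let $\g_0$ and $\g_{-1}$ be spanned by nonzero vectors $x$ and $h$, with
zero bracket and $\dM h=x$. Take $r=h\otimes x$ and $\frkr=0$. Then
$\delta=0$, so $(\g;\delta)$ is a strict Lie 2-bialgebra, whereas
$\dM^\otimes r=x\otimes x\neq0$.}
\end{ex}

\end{document}
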